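# Sharp constants and the weak endpoint for Schur multipliers of higher order divided differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the Schatten class estimate for the multilinear Schur multiplier of an $n$-th divided difference. The answer holds for all $n\ge2$ and all Hölder exponents, up to a factor $C^n$ with $C$ absolute. For equal exponents it replaces the bound $C_np^*p^n$ of Caspers and Reimann by $C^np^*p^n/n!$. We also prove the endpoint estimate into $S_{1,\infty}$, which they left open.

## 1. Introduction

Let $f\in C^n(\mathbb R)$ with $f^{(n)}$ bounded, and let $f^{[n]}$ be its $n$-th divided difference. The multilinear Schur multiplier $T_{f^{[n]}}$ acts on kernels by
$$T_{f^{[n]}}(x_1,\dots,x_n)(\lambda_0,\lambda_n)=\int f^{[n]}(\lambda_0,\dots,\lambda_n)\prod_{l=1}^n x_l(\lambda_{l-1},\lambda_l)\,d\lambda_1\cdots d\lambda_{n-1}.$$
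We write $S_p$ for the Schatten classes on $L^2(\mathbb R)$, $s_\nu(x)$ for singular values, and $\|x\|_{1,\infty}=\sup_\nu \nu s_\nu(x)$. Throughout,
$$1<p_1,\dots,p_n<\infty,\qquad \frac1p=\sum_{l=1}^n\frac1{p_l}\le1,\qquad p^*=\frac p{p-1}.$$
The letter $C$ denotes absolute constants, which may change from line to line.

### Previous results

For $n=1$, boundedness is due to Potapov and Sukochev [PS]. The sharp order $pp^*$ was found in [CMPS], and the weak $(1,1)$ estimate in [CPSZ]. These bounds extend to linear Hörmander–Mikhlin–Schur multipliers, by [CGPT] and by recent work of Tian [Ti] respectively.

For $n\ge2$ and $p>1$, boundedness was proved by Potapov, Skripka and Sukochev [PSS]. The best bounds we know of are those of Caspers and Reimann [CR]. For $p_1=\dots=p_n=np$ they prove
$$\|T_{f^{[n]}}\|\le C_n\,p^*p^n\|f^{(n)}\|_\infty,$$
with $C_n$ unspecified, and they show that the order in $p$ is sharp for fixed $n$. For general exponents their bound is $C_n$ times a sum of products, one of which is $\prod_l\max(p_l,p_l^*)$. They give no matching lower bound in that case.

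For $p=1$ the estimate into $S_1$ fails [CLPST, PSST]. An estimate into $S_{1,\infty}$ is known for $f(t)=|t|t^{n-1}$ [CSZ]. For general $f$ it is stated as an open problem at the end of Section 6 of [CR].

### New results

Put $t_0=0$ and $t_l=1/p_1+\dots+1/p_l$, and define
$$W=W(p_1,\dots,p_n)=\max_{0\le c\le n}\ \prod_{\substack{0\le l\le n\\ t_l-t_c\notin\mathbb Z}}\frac1{\sin\pi|t_l-t_c|}.$$
If $p>1$, the product runs over all $l\ne c$.

**Theorem A.** *For $n\ge2$ and $p>1$,*
$$\frac{W}{n!}\ \le\ \sup_{\|f^{(n)}\|_\infty\le1}\big\|T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_p\big\|\ \le\ C^n\,\frac{W}{n!}.$$

**Theorem B.** *For $n\ge2$ and $p=1$,*
$$\|T_{f^{[n]}}(x_1,\dots,x_n)\|_{1,\infty}\le C^n\,\frac W{n!}\,\|f^{(n)}\|_\infty\prod_{l=1}^n\|x_l\|_{p_l}.$$

**Corollary C.** *Let $n\ge2$ and $1<p<\infty$. For $p_1=\dots=p_n=np$, the supremum in Theorem A lies between $4^{-n}p^*p^n/n!$ and $C^np^*p^n/n!$. Moreover, for Hermitian matrices $H,V$ of any size, the Taylor remainder*
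$$\mathcal R_n=f(H+V)-\sum_{k<n}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}$$
*satisfies*
$$\|\mathcal R_n\|_p\le\frac{C^np^*p^n}{n!}\|f^{(n)}\|_\infty\|V\|_{np}^n,\qquad \|\mathcal R_n\|_{1,\infty}\le\frac{C^n}{n!}\|f^{(n)}\|_\infty\|V\|_n^n.$$

Theorem A improves on [CR] even for fixed $n$. For example, let $n=2m-1\ge3$, with $p_l=q$ for odd $l$ and $p_l=m$ for even $l$. As $q\to\infty$, the points $t_l$ form $m$ separated pairs in $\mathbb R/\mathbb Z$, so $W$ has order $q$. The bound of [CR] has order at least $q^m$.

We do not determine the best $C$. Nor do we claim that $W$ is optimal in Theorem B for unequal exponents.

Our normalisation is $(t^n)^{[n]}=1$. The divided difference of $|t|t^{n-1}$ therefore equals $\pm1$ on the positive and negative cones, rather than $\pm n!$ as written in [CR, Section 7]. This matters only when $n$ varies.

### Method

The proof in [CR] composes $n$ linear multipliers. We use no multiplier theorem for the upper bounds. Instead we view the dual $(n+1)$-linear form as a circle, localise it to Whitney cubes, and cut it into two halves that are estimated in $S_2$.

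Several ingredients adapt known ideas. We apply Cuculescu's projections [Cu] to block-diagonal filtrations; Tian [Ti] uses these, with a telescoping Hilbert–Schmidt estimate, in the linear case. Lemma 3.2(a) is a monotone form of the noncommutative Doob inequality [Ju, JX], proved by Dirksen's argument [Di]. Section 5 uses Randrianantoanina's row–column splitting [Ra]. The lower bound combines lacunary spectra, as in [Da, CR], with power-type test functions as in [GK].

## 2. Reduction to one estimate

### 2.1. Matrices

Put $N=n+1$ and $h=f^{(n)}$, and assume $|h|\le1$. The Hermite–Genocchi formula says that
$$n!\,f^{[n]}(\lambda)=\Phi_h(\lambda):=\int_\Delta h(s\cdot\lambda)\,ds,$$
where $ds$ is the uniform probability measure on the standard simplex $\Delta\subset\mathbb R^N$.

Let $A$ be a Hermitian matrix with eigenprojections $P_\lambda$, and write $P_I=1_I(A)$. Define
$$T^A(x_1,\dots,x_n)=\sum_{\lambda\in\operatorname{spec}(A)^N}\Phi_h(\lambda)P_{\lambda_0}x_1P_{\lambda_1}\cdots x_nP_{\lambda_n},\qquad \Lambda=\operatorname{tr}\big(x_0T^A(x_1,\dots,x_n)\big).$$

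It suffices to prove the theorems for $T^A$, with a supremum over $A$, in place of $n!\,T_{f^{[n]}}$.

For the upper bounds, take $x_l$ whose kernels are compactly supported dyadic step functions. Such operators are dense. Discretising $\Phi_h$ on finer and finer dyadic grids gives operators of the form $T^A(x_1,\dots,x_n)$ that converge in $S_2$ to $n!\,T_{f^{[n]}}(x_1,\dots,x_n)$. Singular values converge, so the bounds pass to the limit.

For the lower bound, embed an eigenbasis of $A$ as orthonormal functions supported within $\varepsilon$ of the corresponding eigenvalues. As $\varepsilon\to0$, continuity of $\Phi_h$ recovers $\Lambda$.

For the upper bounds we may also assume, by mollification and an affine change of variable, that $h$ is smooth and $\operatorname{spec}A\subset[0,1)$. We do so until the end of Section 6.

Write $\|x\|_{(\sigma)}=\|x\|_{1/\sigma}$, so that $\|x\|_{(0)}$ is the operator norm. Put $\theta_l=1/p_l$ for $l\ge1$ and $\theta_0=1-1/p$. We normalise
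$$\|x_l\|_{(\theta_l)}\le1\qquad(0\le l\le n).$$
Indices are read modulo $N$. On the circle $\mathbb R/\mathbb Z$, *vertex* $l$ is placed at $t_l$. *Edge* $l$ joins the vertices $l-1$ and $l$, has length $\theta_l$, and carries the matrix $x_l$.

### 2.2. Whitney cubes

Let $\mathcal D_k$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$. For a dyadic cube $Q=I_0\times\dots\times I_n$ of side $\ell=\ell(Q)$, put
$$d_l=(\inf I_l-\inf I_{l-1})/\ell,\qquad S(Q)=\sum_{l=0}^n|d_l|.$$
We call $(d_l)\in\mathbb Z^N$ the *pattern* of $Q$.

The *Whitney cubes* are the maximal dyadic cubes with $S(Q)\ge2N$. They partition the set of nonconstant tuples in $[0,1)^N$. If $Q'$ is the parent of a Whitney cube $Q$, then $S(Q)\le2S(Q')+N\le5N$. Hence there are at most $2^N\binom{6N}N\le C^n$ patterns. Also, the convex hull of $\bigcup_lI_l$ has length at most $3N\ell$.

Since $\sum d_l=0$, the positive $d_l$ have sum at least $N$, and there are fewer than $N$ of them. So some $d_l\ge2$, and likewise some $d_l\le-2$. For each pattern we fix two distinct edges $i,j$ with $|d_i|,|d_j|\ge2$ and call them *marked*. A marked edge $i$ has two properties.

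- **(M1)** Every real number is at distance at least $\ell/2$ from one of $I_{i-1}$ and $I_i$.
- **(M2)** As $Q$ runs over the Whitney cubes of the pattern, the rectangles $I_{i-1}\times I_i$ cover each point at most twice.

To see (M2), note that a point $(\lambda,\lambda')$ of the rectangle satisfies $(|d_i|-1)\ell<|\lambda-\lambda'|<(|d_i|+1)\ell$. This leaves at most two values of $\ell$. The side $\ell$, the point $\lambda$ and the pattern then determine $Q$.

### 2.3. A resolvent formula

For $a\in\mathbb R$ and $y\neq0$, put
$$r_{a,y}(\lambda)=\Big(1-\mathrm i\,\frac{\lambda-a}y\Big)^{-1}.$$

**Lemma 2.1.** *Let $h\in C_c^\infty(\mathbb R)$, and let $g(\cdot,y)$ be its Poisson extension at height $|y|$. Then*
$$\Phi_h(\lambda)=\frac{n2^n}{2\pi}\int_{\mathbb R}\Big(\int_{\mathbb R} g(a,y)\prod_{l=0}^nr_{a,y}(\lambda_l)\,da\Big)\frac{dy}{y^2}.$$

*Proof.* Let $\hat h(\xi)=\int h(a)e^{-\mathrm i\xi a}da$. For $y>0$ we have
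$$r_{a,y}(t)^N=\frac{y^N}{n!}\int_0^\infty\xi^ne^{-y\xi}e^{\mathrm i\xi(t-a)}d\xi.$$
Consequently,
$$\int g(a,y)\,r_{a,y}(t)^N\,da=\frac{y^N}{n!}\int_0^\infty\xi^ne^{-2y\xi}\,\hat h(\xi)e^{\mathrm i\xi t}\,d\xi.$$
Integration against $dy/y^2$ over $y>0$ gives $\frac1{n2^n}\int_0^\infty\hat h(\xi)e^{\mathrm i\xi t}d\xi$, with absolute convergence uniform in $t$. Negative $y$ give the negative frequencies. So the integral over all $y$ equals $2\pi h(t)/(n2^n)$.

Now put $t=s\cdot\lambda$ and average over $\Delta$. Hermite–Genocchi applied to a resolvent gives $\int_\Delta r_{a,y}(s\cdot\lambda)^Nds=\prod_lr_{a,y}(\lambda_l)$. ∎

Fix a pattern. From now on, $Q$ runs over the finitely many Whitney cubes of this pattern that meet $\operatorname{spec}(A)^N$.

Multiplying $h$ by a cutoff gives $h_Q\in C_c^\infty$ with $\Phi_{h_Q}=\Phi_h$ on $Q$, $|h_Q|\le1$ and $\|h_Q\|_{L^1}\le4N\ell$. Let $g_Q$ be its Poisson extension. For $\eta\ne0$, set
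$$y=\eta\ell,\qquad \delta=\min(1,|\eta|),\qquad R_l=r_{a,y}(A)P_{I_l},\qquad d\mu_Q(a)=\frac{|g_Q(a,y)|}{4N\ell}\,da.$$
Then $\mu_Q(\mathbb R)\le1$ and $d\mu_Q\le da/\ell$. By Lemma 2.1, the contribution of the pattern to $\Lambda$ has modulus at most
$$C^n\int_{\mathbb R}\Sigma(\eta)\frac{d\eta}{\eta^2},\qquad\text{where}\quad \Sigma(\eta)=\sum_Q\int\big|\operatorname{tr}(x_0R_0x_1R_1\cdots x_nR_n)\big|\,d\mu_Q(a).\tag{1}$$

The main estimate is the following.

**Proposition 2.2.** *If $p>1$, then $\Sigma(\eta)\le C^nW\delta^{9/8}$.*

*If $p=1$, then for each integer $\nu\ge1$ there is a projection $e$, independent of $x_0$ and $\eta$, with $\operatorname{rank}(1-e)\le4\nu$, such that the same bound holds whenever $x_0=ex_0e$ and $\operatorname{rank}x_0\le\nu$.*

### 2.4. The upper bounds follow from Proposition 2.2

The constant tuples contribute $\operatorname{tr}(h(A)E(x_0)\cdots E(x_n))$ to $\Lambda$, where $E(x)=\sum_\lambda P_\lambda xP_\lambda$. This has modulus at most $1\le W$. Since $\int\delta^{9/8}\eta^{-2}d\eta=18$, summing (1) over the patterns gives $|\Lambda|\le C^nW$ when $p>1$. By duality this is the upper bound in Theorem A.

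Now let $p=1$ and $T=T^A(x_1,\dots,x_n)$. Let $J\le C^n$ be four times the number of patterns. The meet $e$ of the projections for all patterns satisfies $\operatorname{rank}(1-e)\le J\nu$. Moreover, $|\operatorname{tr}(x_0T)|\le C^nW$ for all contractions $x_0=ex_0e$ of rank at most $\nu$. Hence $\nu s_\nu(eTe)\le C^nW$. Since $\operatorname{rank}(T-eTe)\le2J\nu$, we obtain
$$s_{M\nu}(T)\le C^nW/\nu,\qquad M=2J+1.$$

Apply this to the direct sums of $M$ copies of $A,x_1,\dots,x_n$. The product of the input norms is multiplied by $M$, while $s_{M\nu}(T^{\oplus M})=s_\nu(T)$. Thus $\nu s_\nu(T)\le MC^nW$, which proves Theorem B.

Sections 3–6 prove Proposition 2.2.

## 3. Stopping projections and majorants

Let $E_k(x)=\sum_{I\in\mathcal D_k}P_IxP_I$, and let $\mathcal M_k$ be the range of $E_k$. These algebras decrease with $k$. Fix $K$ such that $\mathcal D_K$ separates the eigenvalues of $A$.

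A *stopping sequence* $q$ consists of projections $q_k\in\mathcal M_k$ with
$$q_0\le q_1\le\dots\le q_K=q_{K+1}=\cdots.$$
Its *defect* is $\operatorname{rank}(1-q_0)$. A termwise meet of stopping sequences is a stopping sequence, and its defect is at most the sum of the defects.

**Lemma 3.1** (Cuculescu). *For $w\ge0$ and $s>0$, there is a stopping sequence of defect at most $\operatorname{tr}(w)/s$ with $q_kE_k(w)q_k\le s$ for all $k$.*

*Proof.* For $k=K,K-1,\dots,0$, put $q_k=q'\,1_{[0,s]}(q'E_k(w)q')$, where $q'=1$ if $k=K$ and $q'=q_{k+1}$ otherwise. The removed projections $q'-q_k\in\mathcal M_k$ sum to $1-q_0$. Each satisfies
$$s\operatorname{tr}(q'-q_k)\le\operatorname{tr}\big((q'-q_k)E_k(w)\big)=\operatorname{tr}\big((q'-q_k)w\big).\qquad∎$$

A *majorant* of a pair of matrices $(b,u)$ is a measure $U$ on $\operatorname{spec}A$, with values in the positive semidefinite matrices, such that
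$$bP_Iuu^*P_Ib^*\le U(I)\quad\text{for every dyadic interval }I.$$
We write $\langle U\rangle=U([0,1))^{1/2}$.

**Lemma 3.2.** *Let $u$ be a matrix.*

*(a) If $0\le\sigma<\frac12$, then $(1,u)$ has a majorant with $\|\langle U\rangle\|_{(\sigma)}\le C(\frac12-\sigma)^{-1}\|u\|_{(\sigma)}$.*

*(b) Let $0\le\sigma\le\frac12$ and $\nu\ge1$. There is a projection $e$ with $\operatorname{rank}(1-e)\le\nu$ such that, for every projection $e'\le e$ of rank at most $\nu$, the pair $(e',u)$ has a majorant with $\|\langle U\rangle\|_{(\sigma)}\le2\|u\|_{(\sigma)}$.*

*Proof.* Put $w=uu^*$.

(a) Write $w=\sum_\nu c_\nu e_\nu$, where $c_\nu\ge0$ and the $e_\nu$ are nested projections of rank $\nu$. Let $q^{\nu,m}$ be the meet of the sequences given by Lemma 3.1 for $e_\nu$ at the levels $2^{-1},\dots,2^{-m}$, and let $q^{\nu,0}=1$. The defect of $q^{\nu,m}$ is at most $2^{m+1}\nu$.

The matrix $b=E_k(e_\nu)^{1/2}$ satisfies $\|q_k^{\nu,m}b\|_\infty^2\le2^{-m}$. Hence $b=\sum_{m\ge0}b_m$, where
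$$b_m=(q_k^{\nu,m}-q_k^{\nu,m+1})b,\qquad b_mb_m^*\le2^{-m}(1-q_k^{\nu,m+1}).$$
Put $\varepsilon=\frac12-\sigma$ and $c=\sum_{m\ge0}2^{-\varepsilon m}\le C/\varepsilon$. Cauchy–Schwarz gives $bb^*\le c\sum_m2^{\varepsilon m}b_mb_m^*$. Therefore
$$E_k(w)\le w_k:=c\sum_{m\ge0}2^{-(1-\varepsilon)m}\sum_\nu c_\nu(1-q_k^{\nu,m+1}).$$
The matrices $w_k\in\mathcal M_k$ decrease with $k$ and are constant from $K$ on.

For fixed $m$, the sum of the $L$ largest eigenvalues of $\sum_\nu c_\nu(1-q_0^{\nu,m+1})$ is at most $\sum_\nu c_\nu\min(L,2^{m+2}\nu)$. This is the corresponding sum for the direct sum of $2^{m+2}$ copies of $w$. By weak majorisation,
$$\|w_0\|_{(2\sigma)}\le c\sum_{m\ge0}2^{-(1-\varepsilon)m}2^{2\sigma(m+2)}\|w\|_{(2\sigma)}\le4c^2\|u\|_{(\sigma)}^2.$$

For each $k<K$ and each $I\in\mathcal D_k$ meeting the spectrum, place the mass $P_I(w_k-w_{k+1})$ at an eigenvalue in $I$. Also place the mass $P_\lambda w_K$ at each eigenvalue $\lambda$. The resulting measure $U$ has total mass $w_0$. For $I\in\mathcal D_k$ it satisfies $U(I)\ge P_Iw_k\ge P_IwP_I$.

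(b) Normalise $\|u\|_{(\sigma)}=1$. Put $s=\nu^{-2\sigma}$ and $w'=w1_{(s,\infty)}(w)$. If $\sigma=0$, then $w'=0$. Otherwise $\operatorname{tr}(w')/s\le\operatorname{tr}\big((w/s)^{1/(2\sigma)}\big)=\nu$.

Apply Lemma 3.1 to $w'$ at level $s$, and let $e=q_0$. Since $w\le s+w'$ and $e'\le q_k$, for $I\in\mathcal D_k$ we have
$$e'P_IwP_Ie'=e'P_Iq_kE_k(w)q_kP_Ie'\le2s\,e'P_Ie'=:U(I).$$
Then $\langle U\rangle=\sqrt{2s}\,e'$, so $\|\langle U\rangle\|_{(\sigma)}\le\sqrt2$. ∎

We now record some facts about $r=r_{a,y}$ with $y=\eta\ell$. We have $|r|\le1$ and $|r'|=|r|^2/|y|$. On an interval of length at most $|y|$, the function $|r|$ varies by a factor of at most $2$. Furthermore,
$$\int|r_{a,y}(\lambda)|^2d\mu_Q(a)\le\pi\delta,\qquad\qquad |r(\lambda)|\le2\delta\quad\text{if }|\lambda-a|\ge\ell/2.\tag{2}$$
Let $M_0\ge0$ be the least integer with $2^{-M_0}\le\delta$. Then $2^{-M_0}\ell\le|y|$ and $2^{M_0}\le2/\delta$.

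**Lemma 3.3.** *Let $U$ be a majorant of $(b,u)$. Let $I=I_l$, let $R$ be $R_l$ or $R_l^*$, and put $G=bRuu^*R^*b^*$. Then:*

1. $G\le C\,U(I)$;
2. $\int G\,d\mu_Q(a)\le C\delta^{1/4}U(I)$;
3. $G\le C\delta^2U(I)$ *if $a$ is at distance at least $\ell/2$ from $I$.*

*Proof.* Complex conjugation of $r$ does not affect the argument, so take $R=R_l$. Fix a vector $\xi$. Define a scalar measure $\omega$ and a seminorm $\mathcal N$ by
$$\omega(J)=\langle U(J)\xi,\xi\rangle,\qquad \mathcal N(\phi)=\|u^*\phi(A)^*b^*\xi\|.$$
Then $\mathcal N(1_J)^2\le\omega(J)$ for dyadic $J$, and $\langle G\xi,\xi\rangle=\mathcal N(r1_I)^2$.

For smooth $\phi$ and dyadic $J$ we claim that
$$\mathcal N(\phi1_J)\le3\big(\sup_J|\phi|+|J|\sup_J|\phi'|\big)\,\omega(J)^{1/2}.\tag{3}$$
Approximate $\phi$ by its values at the left endpoints of the $2^M$ dyadic subintervals of $J$ of depth $M$. The difference of the approximations at depths $M$ and $M-1$ has $2^M$ values, each of modulus at most $2^{-M}|J|\sup|\phi'|$. By Cauchy–Schwarz its seminorm is at most $2^{-M/2}|J|\sup|\phi'|\,\omega(J)^{1/2}$. Summing over $M\ge1$ gives (3).

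Split $I$ into $2^{M_0}$ equal dyadic intervals $J$, and put $r_J=\sup_J|r|$. By (3), $\mathcal N(r1_J)\le6r_J\,\omega(J)^{1/2}$. Also $\sum_Jr_J^{3/2}\le C$. This is trivial if $M_0=0$; otherwise it follows from $|J|\ge|y|/2$ and $\int_{\mathbb R}|r|^{3/2}\le C|y|$. Cauchy–Schwarz now gives
$$\mathcal N(r1_I)^2\le C\sum_Jr_J^{1/2}\omega(J)\le C\int_I|r|^{1/2}\,d\omega.$$
This proves assertion 1. It also proves assertion 2, because (2) and Hölder's inequality give $\int|r_{a,y}(\lambda)|^{1/2}d\mu_Q(a)\le(\pi\delta)^{1/4}$.

In the situation of assertion 3, we have $|r|\le2\delta$ and $\ell|r'|\le4\delta^2/|\eta|\le4\delta$ on $I$. Apply (3) with $J=I$. ∎

## 4. Chains

For a family of matrices $Y$ depending on $(Q,a)$, put
$$|\!|\!|Y|\!|\!|^2=\sum_Q\int\|Y\|_2^2\,d\mu_Q(a).$$
A *chain* is a family
$$Y=z_0F_1z_1F_2\cdots F_Lz_L$$
with the following properties.

- The *letters* $z_l$ do not depend on $Q$, $a$ or $\eta$. They have assigned lengths $\vartheta_l\ge0$ with $\sum\vartheta_l=\frac12$ and $\|z_l\|_{(\vartheta_l)}\le1$.
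- Each $F_l$ is $R_v$ or $P_{I_v}$ for a fixed vertex $v=v(l)$.
- There is a *central letter* $z_m$, with $1\le m<L$, such that $v(m)$ and $v(m+1)$ are the two ends of a marked edge.

The *reach* $\rho_l$ of $F_l$ is the total length of the letters on the same side of $F_l$ as the central letter:
$$\rho_l=\vartheta_l+\dots+\vartheta_L\quad(l\le m),\qquad\rho_l=\vartheta_0+\dots+\vartheta_{l-1}\quad(l>m).$$

**Lemma 4.1.** *Put $\epsilon=\delta$ if both $F_m$ and $F_{m+1}$ are of the form $R_v$, and $\epsilon=\delta^{1/8}$ if exactly one is.*

*(a) If all reaches are positive, then $|\!|\!|Y|\!|\!|\le C^L\epsilon\prod_{l=1}^L\rho_l^{-1}$.*

*(b) Suppose $\rho_l>0$ for $l\ne m,m+1$, and let $\nu\ge1$. There is a projection $e$, independent of $z_m$ and $\eta$, with $\operatorname{rank}(1-e)\le2\nu$, such that*
$$|\!|\!|Y|\!|\!|\le C^L\epsilon\prod_{l\ne m,m+1}\rho_l^{-1}$$
*whenever $z_m=ez_me$ and $\operatorname{rank}z_m\le\nu$.*

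*Proof.* Start with $u_L=z_L$. For $l=L,\dots,m+2$, let $U_l$ be the majorant of $(1,u_l)$ from Lemma 3.2(a) with $\sigma=\frac12-\rho_l$, and put $u_{l-1}=z_{l-1}\langle U_l\rangle$. By Hölder's inequality, $u=u_{m+1}$ satisfies
$$\|u\|_{(1/2-\rho_{m+1})}\le\prod_{l\ge m+2}C\rho_l^{-1}.$$
By Lemma 3.3(1) or the definition of a majorant, $F_lu_lu_l^*F_l^*\le C\langle U_l\rangle^2$. Induction shows that $Z=z_{m+1}F_{m+2}\cdots F_Lz_L$ satisfies $ZZ^*\le C^Luu^*$.

Apply the same construction to the adjoint of $Z'=z_0F_1\cdots F_{m-1}z_{m-1}$. This gives $u'$ with
$$Z'^*Z'\le C^Lu'u'^*,\qquad\|u'\|_{(1/2-\rho_m)}\le\prod_{l<m}C\rho_l^{-1}.$$
The matrices $u$ and $u'$ are independent of $Q$, $a$, $\eta$ and $z_m$. We now have
$$\|Y\|_2^2\le C^L\operatorname{tr}(G'z_mGz_m^*),\qquad G=F_{m+1}uu^*F_{m+1}^*,\quad G'=F_m^*u'u'^*F_m.$$

For (a), take majorants $U$ of $(1,u)$ and $U'$ of $(1,u')$ from Lemma 3.2(a). With $I=I_{v(m)}$ and $J=I_{v(m+1)}$, Lemma 3.3 gives
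$$\int\operatorname{tr}(G'z_mGz_m^*)\,d\mu_Q\le C\epsilon^2\operatorname{tr}\big(U'(I)z_mU(J)z_m^*\big).\tag{4}$$
Indeed, if both factors are resolvents, then by (M1) assertion 3 applies to one of them for each $a$, and assertion 1 applies to the other. If only one is a resolvent, use assertion 2 for it and the definition of a majorant for the other.

The trace on the right of (4) is the mass of $I\times J$ under a positive measure on $\operatorname{spec}(A)^2$. By (M2), its sum over $Q$ is at most twice the total mass, which is $\|\langle U'\rangle z_m\langle U\rangle\|_2^2$. Hölder's inequality finishes the proof of (a).

For (b), let $e$ be the meet of the projections that Lemma 3.2(b) gives for $u$ and $u'$. The right and left supports $e',e''$ of $z_m$ lie below $e$ and have rank at most $\nu$. In the trace we may replace $G$ by $e'Ge'$ and $G'$ by $e''G'e''$. Repeat the last two paragraphs with the majorants of $(e',u)$ and $(e'',u')$. ∎

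## 5. A marked edge longer than one half

An edge of length greater than $\frac12$ does not fit in a chain. If such an edge is marked, we use the following decomposition.

**Lemma 5.1.** *Let $i$ be a marked edge with $\frac12<\theta_i<1$, and put $\gamma=\theta_i-\frac12$. There is a matrix $D\ge0$ with $\|D\|_{(\gamma)}\le1$, depending only on $A$, $x_i$ and $\theta_i$, such that for every $\eta$*
$$R_{i-1}x_iR_i=\alpha D+D\beta,\qquad |\!|\!|\alpha|\!|\!|+|\!|\!|\beta|\!|\!|\le\frac{C\sqrt N\,\delta}{1-\theta_i}$$
*for suitable families $\alpha,\beta$.*

*Proof.* Write $x=x_i$ and $\omega=1/\theta_i\in(1,2)$.

**Step 1: an energy estimate.** For $I,J\in\mathcal D_k$, let $[I,J]=2^k|\inf I-\inf J|$. For an integer $L\ge1$ and a stopping sequence $q$, put
$$\mathcal F_L(q,b)=\sum_{k\ge0}\ \sum_{\substack{I,J\in\mathcal D_k\\ L<[I,J]\le3L}}\|q_kP_IbP_Jq_k\|_2^2.$$
This is increasing in $q$, and its square root is a seminorm in $b$. A point $(\lambda,\lambda')$ of one of the rectangles $I\times J$ satisfies $L2^{-k}<|\lambda-\lambda'|<4L2^{-k}$. So the rectangles overlap at most twice, and
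$$\mathcal F_L(q,b)\le2\|b\|_2^2.\tag{5}$$

We claim that if $b\ge0$ and $q_kE_k(b)q_k\le s$ for all $k$, then
$$\mathcal F_L(q,b)\le30Ls\operatorname{tr}b.\tag{6}$$

For $I\in\mathcal D_k$, put $G_I=b^{1/2}q_kP_Ib^{1/2}$. Then $0\le G_I\le s$ and $\|q_kP_IbP_Jq_k\|_2^2=\operatorname{tr}(G_IG_J)$. Let $\tilde G_I$ be the sum of $G_{I'}$ over the two children $I'$ of $I$. Since $q_k\le q_{k+1}$, we have $G_I\le\tilde G_I\le2s$. Hence
$$\operatorname{tr}(\tilde G_I\tilde G_J)\le\operatorname{tr}(G_IG_J)+2s\operatorname{tr}(\tilde G_I-G_I)+s\operatorname{tr}(\tilde G_J-G_J).$$

Let $\mathcal E_k(L)$ be the sum of $\operatorname{tr}(G_IG_J)$ over $I,J\in\mathcal D_k$ with $[I,J]\le L$. Intervals with $[I',J']\le2L$ have parents with $[I,J]\le L$. Therefore
$$\mathcal E_{k+1}(2L)\le\mathcal E_k(L)+3s(2L+1)\operatorname{tr}\big(b(q_{k+1}-q_k)\big).$$
Summing over $k$ and using $\mathcal E_0(L)=\mathcal E_0(2L)\le s\operatorname{tr}b$, we get
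$$\sum_k\big(\mathcal E_k(2L)-\mathcal E_k(L)\big)\le10Ls\operatorname{tr}b.$$
Applying this with $L$ and with $2L$ proves (6).

**Step 2: a row–column splitting.** In this step $s$ runs over $2^{\mathbb Z}$. Write
$$x^s:=x1_{(s,\infty)}(|x|)=b_1-b_2+\mathrm i(b_3-b_4),$$
with $b_1,\dots,b_4\ge0$ of total trace at most $2\|x^s\|_1$. Apply Lemma 3.1 to $b_1+\dots+b_4$ at level $s$. Let $q^s$ be the meet of the sequences so obtained at all levels $s'\ge s$.

Then $q^s$ increases with $s$, equals $1$ for $s\ge1$, and has defect at most $4\|x^s\|_1/s$. Applying (6) to $b_1,\dots,b_4$ and (5) to $x-x^s$ gives
$$F(s):=\mathcal F_L(q^s,x)\le CL\sum_\nu\min\big(s\,s_\nu(x),\,s_\nu(x)^2\big).\tag{7}$$

Put $\Pi_k^s=q_k^s-q_k^{s/2}$, and define
$$D_k=\sum_ss^{\omega\gamma}\,\Pi_k^s\in\mathcal M_k,\qquad B=\sum_ss^\omega(1-q_0^{s/2}).$$
The bound on the defects gives
$$\operatorname{tr}B\le8\sum_\nu s_\nu(x)\sum_{s<2s_\nu(x)}s^{\omega-1}\le\frac C{\omega-1}.\tag{8}$$
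For fixed $k$ the projections $\Pi_k^s$ are mutually orthogonal, so $D_k^{1/\gamma}=\sum_s s^\omega\Pi^s_k\le B$. Since $2\gamma<1$, operator monotonicity gives $D_k^2\le B^{2\gamma}$. Thus there are contractions $c_k$ with $D_k=c_kB^\gamma=B^\gamma c_k^*$.

Let $X=P_IxP_J$, where the pair $I,J\in\mathcal D_k$ occurs in $\mathcal F_L$. By (7), $q_k^sXq_k^s\to0$ as $s\to0$. We also have the Hilbert–Schmidt orthogonal decomposition
$$q_k^sXq_k^s=q_k^{s/2}Xq_k^{s/2}+q_k^sX\Pi_k^s+\Pi_k^sXq_k^{s/2}.$$
Telescoping gives $X=\alpha_{IJ}D_k+D_k\beta_{IJ}$, where
$$\alpha_{IJ}=\sum_ss^{-\omega\gamma}q_k^sX\Pi_k^s,\qquad\beta_{IJ}=\sum_ss^{-\omega\gamma}\Pi_k^sXq_k^{s/2}.$$
Both matrices are supported in the block $P_I(\cdot)P_J$. Since $2\omega\gamma=2-\omega$, summing over the pairs in $\mathcal F_L$ yields
$$\begin{aligned}\sum_{I,J}\big(\|\alpha_{IJ}\|_2^2+\|\beta_{IJ}\|_2^2\big)&=\sum_ss^{\omega-2}\big(F(s)-F(s/2)\big)\\&=(1-2^{\omega-2})\sum_ss^{\omega-2}F(s)\le\frac{CL}{\omega-1}.\end{aligned}\tag{9}$$
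The last step uses (7) and the geometric series bound
$$\sum_ss^{\omega-2}\min(st,t^2)\le t^\omega\Big(\frac1{1-2^{1-\omega}}+\frac1{1-2^{\omega-2}}\Big).$$

**Step 3: inserting the resolvents.** Let $Q$ have side $2^{-k}$, and let $M\ge M_0$. Define $\alpha_Q^M$ and $\beta_Q^M$ as the sums of $\alpha_{IJ}$ and $\beta_{IJ}$ over all $I,J\in\mathcal D_{k+M}$ with $I\subset I_{i-1}$ and $J\subset I_i$. Then
$$P_{I_{i-1}}xP_{I_i}=\alpha_Q^MD_{k+M}+D_{k+M}\beta_Q^M.$$
These pairs satisfy $L<[I,J]\le3L$ for $L=(|d_i|-1)2^M$. For fixed $M$, different cubes give different pairs. So (9) gives
$$\sum_Q\big(\|\alpha_Q^M\|_2^2+\|\beta_Q^M\|_2^2\big)\le\frac{CN2^M}{\omega-1}.\tag{10}$$

Let $r_M$ be the step function that agrees with $r=r_{a,y}$ at the left endpoint of each interval of $\mathcal D_{k+M}$. Put
$$\kappa_{M_0}=r_{M_0}\otimes r_{M_0},\qquad\kappa_M=r_M\otimes r_M-r_{M-1}\otimes r_{M-1}\quad(M>M_0).$$
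Then $\sum_M\kappa_M=r\otimes r$. Since $2^{-k-M_0}\le|y|$, the facts listed before (2) give $|\kappa_M|\le C2^{M_0-M}|r\otimes r|$. By (M1) and (2), at each point of $I_{i-1}\times I_i$ we have
$$\int|\kappa_M|^2\,d\mu_Q(a)\le C4^{M_0-M}\delta^3.\tag{11}$$

Write $\kappa[X]=\sum\kappa(\lambda,\lambda')P_\lambda XP_{\lambda'}$. The map $\kappa_M[\cdot]$ commutes with left and right multiplication by $\mathcal M_{k+M}$. Hence
$$R_{i-1}xR_i=\Big(\sum_M\kappa_M[\alpha_Q^M]\,c_{k+M}\Big)B^\gamma+B^\gamma\Big(\sum_Mc_{k+M}^*\,\kappa_M[\beta_Q^M]\Big).$$
By (10) and (11), each family in parentheses has $|\!|\!|\cdot|\!|\!|$-norm at most
$$C\sum_{M\ge M_0}\Big(\frac{4^{M_0-M}\delta^3N2^M}{\omega-1}\Big)^{1/2}\le C\delta\Big(\frac N{\omega-1}\Big)^{1/2}.$$

By (8), $\|B^\gamma\|_{(\gamma)}\le C(\omega-1)^{-1/2}$. Let $D$ be $B^\gamma$ divided by this bound. Since $(\omega-1)^{-1}\le(1-\theta_i)^{-1}$, the lemma follows. ∎

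## 6. Proof of Proposition 2.2

Let $\operatorname{dist}$ denote distance on the circle $\mathbb R/\mathbb Z$. If $c$ is a vertex and $\mathcal V$ is a set of vertices at positive distance from $c$, then
$$\prod_{v\in\mathcal V}\operatorname{dist}(v,c)^{-1}\le\pi^nW.\tag{12}$$
Two distinct vertices are at distance zero only if $p=1$ and they are the two ends of edge $0$.

If $p=1$ and edge $0$ is marked, we use Lemma 4.1(b) for each chain whose central letter is $x_0$. In such a chain we call the two ends of edge $0$ *exempt*, since their reaches do not enter the bound. There will be at most two such chains, and $e$ is the meet of their projections. All other chains are estimated by Lemma 4.1(a). If edge $0$ is not marked, we take $e=1$.

### Case 1: both marked edges have length at most 1/2

Removing the marked edges $i,j$ leaves two arcs $\Gamma,\Gamma'$ with lengths $|\Gamma|\le|\Gamma'|$. Since $N\ge3$, at most one of them is a single vertex. If so, we take it to be $\Gamma$. We have
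$$|\Gamma|+|\Gamma'|=(\tfrac12-\theta_i)+(\tfrac12-\theta_j).$$
Choose $\kappa\in[0,\frac12]$ with $|\Gamma|=\kappa(|\Gamma|+|\Gamma'|)$.

Cut $\Gamma$ at a point $o$ into a piece of length $\kappa(\frac12-\theta_i)$ next to edge $i$ and a piece of length $\kappa(\frac12-\theta_j)$ next to edge $j$. Cut $\Gamma'$ in the same way with $1-\kappa$ in place of $\kappa$. This divides the circle into two halves of length $\frac12$.

We cut the cyclic word $x_0R_0\cdots x_nR_n$ accordingly.

- If an arc contains an edge, choose an edge $l$ of the arc containing the cut point. Use the polar decomposition to factor $x_l$ into two letters of the required lengths, which may be zero.
- If $\Gamma$ is a single vertex $v$, factor $R_v$ as the product of the commuting matrices $R_v$ and $P_{I_v}$. Give $R_v$ to the half containing edge $i$, and use identity matrices of length zero as end letters.

We obtain chains $Y_i,Y_j$ with central letters $x_i,x_j$ such that the trace in (1) equals $\operatorname{tr}(Y_iY_j)$. Both neighbours of $x_i$ are resolvents, and so is at least one neighbour of $x_j$. By Cauchy–Schwarz and Lemma 4.1,
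$$\Sigma(\eta)\le|\!|\!|Y_i|\!|\!|\;|\!|\!|Y_j|\!|\!|\le C^n\delta^{9/8}\prod\rho^{-1},$$
where the product runs over the non-exempt reaches of both chains. We now check that these reaches are positive and bound the product.

The pieces of $\Gamma$ have length at most $\frac14$, so vertices of $\Gamma$ have reach at least $\frac14$.

A vertex $v\in\Gamma'$ occurs once, with reach $\rho=\operatorname{dist}(v,o)$. Let $c$ be the end vertex of $\Gamma$ on the shorter of its two pieces. Then $\operatorname{dist}(c,o)\le\rho$, so $\rho\ge\frac12\operatorname{dist}(v,c)$. If $\operatorname{dist}(v,c)=0$, then $p=1$ and edge $0$ joins $\Gamma$ to $\Gamma'$. In that case edge $0$ is marked and $v$ is exempt. By (12), the product is at most $C^nW$.

### Case 2: a marked edge has length greater than 1/2

Call this edge $i$ and the other marked edge $j$. Put $\tau=1-\theta_i\in(0,\frac12)$. All vertices lie on the arc of length $\tau$ from vertex $i$ to vertex $i-1$. If $p=1$, then $i\ne0$, so the matrix $D$ of Lemma 5.1 does not depend on $x_0$.

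Let
$$Y=x_{i+1}R_{i+1}\cdots R_{i-2}x_{i-1},$$
multiplied on the left by $P_{I_i}$ if $j=i+1$, and on the right by $P_{I_{i-1}}$ if $j=i-1$. By Lemma 5.1, the trace in (1) equals
$$\operatorname{tr}(R_{i-1}x_iR_iY)=\operatorname{tr}(\alpha\,DY)+\operatorname{tr}(\beta\,YD).$$
Consequently,
$$\Sigma(\eta)\le C\sqrt N\,\delta\,\tau^{-1}\big(|\!|\!|DY|\!|\!|+|\!|\!|YD|\!|\!|\big).$$

Both $DY$ and $YD$ are chains with central letter $x_j$, after merging adjacent letters and adding identity end letters where needed. Since $N\ge3$, at least one neighbour of $x_j$ is a resolvent. By Lemma 4.1 it remains to show that
$$\tau^{-1}\prod\rho^{-1}\le C^nW$$
for each of these chains, with the product again over non-exempt reaches. We treat $DY$; the argument for $YD$ is its mirror image.

In $DY$, the reach of a vertex $v$ is
$$\rho=\operatorname{dist}(v,i-1)\quad\text{if $v$ is to the left of }x_j,$$
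$$\rho=\tfrac12-\operatorname{dist}(v,i-1)\ge\operatorname{dist}(v,i)\quad\text{if $v$ is to the right of }x_j.$$
In the first line $\operatorname{dist}(v,i-1)\ge\theta_j$, and in the second $\operatorname{dist}(v,i)\ge\theta_j$. So these two distances can vanish only if $p=1$, $j=0$ and $v$ is exempt. There are three possibilities.

1. *Some vertex on the right has reach less than $\frac14$.* Then $\tau>\frac14$, and every vertex on the left has reach greater than $\frac14$. Apply (12) with $c=i$ to the non-exempt vertices on the right.

2. *All vertices on the right have reach at least $\frac14$, and $j\ne i+1$.* Vertex $i$ does not occur in the chain, and $\tau=\operatorname{dist}(i,i-1)$. Apply (12) with $c=i-1$ to vertex $i$ together with the non-exempt vertices on the left.

3. *All vertices on the right have reach at least $\frac14$, and $j=i+1$.* The only vertex on the left is $i$, with reach $\tau$. All distances between vertices are at most $\tau$, so (12) with $c=1$ and $\mathcal V=\{0,2\}$ gives $\tau^{-2}\le\pi^nW$.

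This proves Proposition 2.2, and with it Theorem B and the upper bound in Theorem A. ∎

## 7. The lower bound

Let $p>1$, and let $h$ be any continuous function with $|h|\le1$ and $h(\pm\infty)=\pm1$. Let $\mathcal K$ be the supremum over $A$ of the norm of the form $\Lambda$. The form is invariant under cyclic rotation of the pairs $(x_l,\theta_l)$, and a rotation moves any given vertex to $0$. It therefore suffices to prove that
$$\mathcal K\ge W_0:=\prod_{l=1}^n\frac1{\sin\pi t_l}.$$

Let $P_+$ be the Riesz projection onto nonnegative frequencies on the unit circle $\mathbb T$, equipped with normalised measure. Define
$$\mathcal P(\varphi_1,\dots,\varphi_n)=P_+\big(\cdots P_+(P_+(\varphi_1)\varphi_2)\cdots\varphi_n\big).$$
By M. Riesz's theorem, $\mathcal P$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$.

**Step 1: $\mathcal K\ge2\|\mathcal P\|-1$.** Take an orthonormal basis $e_{l,k}$, with $0\le l\le n$ and $1\le k\le L$. Let
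$$Ae_{0,k}=M^{2k+1}e_{0,k},\qquad Ae_{l,k}=-M^{2k}e_{l,k}\quad(l\ge1).$$
Evaluate $\Phi_h$ at the eigenvalues of $e_{0,k_0},\dots,e_{n,k_n}$ and let $M\to\infty$. By dominated convergence, the limit is $1$ if $k_0\ge k_l$ for all $l$, and $-1$ otherwise.

Let $\varphi_0,\dots,\varphi_n$ be trigonometric polynomials. Let $x_l$ have the entry $\hat\varphi_l(k-k')$ in position $((l-1,k),(l,k'))$, and zeros elsewhere. Then
$$\|x_l\|_{(\theta_l)}\le L^{\theta_l}\|\varphi_l\|_{L^{1/\theta_l}(\mathbb T)}.$$
This is the standard bound for Toeplitz matrices, obtained by interpolating between the trace norm and the operator norm.

The frequencies $\xi_l=k_{l-1}-k_l$ satisfy $k_0-k_l=\xi_1+\dots+\xi_l$. Each fixed frequency tuple with sum zero arises from $L-O(1)$ tuples $(k_l)$. Hence
$$\lim_{L\to\infty}\lim_{M\to\infty}\frac\Lambda L=\int_{\mathbb T}\varphi_0\,\big(2\mathcal P(\varphi_1,\dots,\varphi_n)-\varphi_1\cdots\varphi_n\big).$$
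Density, duality and Hölder's inequality give $\mathcal K\ge2\|\mathcal P\|-1$.

**Step 2: $\|\mathcal P\|\ge W_0$.** For $0\le t<1$, put
$$u_t(\zeta)=(1-\zeta)^{-t},\qquad g_t=u_t-\cos(\pi t)\,(\overline{u_t}-1).$$
Then $P_+g_t=u_t$ and $|g_t/u_t|\le4$ on $\mathbb T$. For $0<\kappa<1$, put $\varphi_l=g_{\kappa t_l}/u_{\kappa t_{l-1}}$. By induction,
$$\mathcal P(\varphi_1,\dots,\varphi_n)=u_{\kappa t_n}.$$
The $L^p$ norm of this function is $Z_\kappa^{1/p}$, where $Z_\kappa=\int_{\mathbb T}|1-\zeta|^{-\kappa}$. Also,
$$|\varphi_l|^{p_l}=|1-\zeta|^{-\kappa}\,|g_{\kappa t_l}/u_{\kappa t_l}|^{p_l}.$$

As $\zeta\to1$ from either side, $\arg(1-\zeta)\to\pm\pi/2$. So as $(\zeta,\kappa)\to(1,1)$,
$$|g_{\kappa t_l}/u_{\kappa t_l}|\to\big|1-\cos(\pi t_l)e^{\pm\mathrm i\pi t_l}\big|=\sin\pi t_l.$$
As $\kappa\uparrow1$, the probability densities $|1-\zeta|^{-\kappa}/Z_\kappa$ concentrate at $\zeta=1$. Therefore $\|\varphi_l\|_{p_l}/Z_\kappa^{1/p_l}\to\sin\pi t_l$, which gives $\|\mathcal P\|\ge W_0$.

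Together, the two steps give $\mathcal K\ge2W_0-1\ge W_0$. This completes the proof of Theorem A. ∎

## 8. Proof of Corollary C

For equal exponents, $t_l=l/(np)$. We use the inequalities $u(1-u)\le\sin\pi u\le4u(1-u)$ on $[0,1]$. They give
$$\frac p4\le\frac1{\sin(\pi k/(np))}\le p\cdot\frac nk\cdot\frac n{n-k}\qquad(1\le k<n),$$
and, for $p>1$,
$$\frac{pp^*}4\le\frac1{\sin(\pi/p)}\le pp^*.$$

In each product defining $W$, a value $k=|l-c|<n$ occurs at most twice, and $k=n$ occurs at most once. Also $\prod_{k<n}n/k\le e^n$. Taking $c=0$ for the lower bound, we obtain
$$4^{-n}p^*p^n\le W(np,\dots,np)\le e^{4n}p^*p^n\quad(p>1),\qquad W(n,\dots,n)\le e^{4n}.$$
This proves the first assertion.

Finally, the standard remainder formula (see [ST]) is
$$\mathcal R_n=\sum_\lambda f^{[n]}(\lambda)\,P^{H+V}_{\lambda_0}VP^H_{\lambda_1}V\cdots VP^H_{\lambda_n},$$
where the superscript indicates whose eigenprojections are used. This is the only nonzero block of $T^A(x_1,\dots,x_n)/n!$ for
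$$A=(H+V)\oplus H,\qquad x_1=V\otimes e_{12},\qquad x_l=V\otimes e_{22}\quad(l\ge2).$$
The matrix estimates of Section 2.4 give both remainder bounds. ∎
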